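# Non-Stationary Difference Equation and Chains of Affine Laumon Spaces: Quantization of the Matrix Discrete Painlevé Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakirov's non-stationary difference equation is the Schrödinger form of the quantized $q$-Painlevé VI equation, and the affine Laumon partition function solves it. We extend both statements to $n$ interacting particles. The Hamiltonian generates a quantum version of Kawakami's matrix $q$-Painlevé VI system in the double affine Hecke algebra of $GL_n$. For every $n$ and generic masses, we prove that the equation with time step $t^n$ is solved by an explicit instanton sum attached to a chain of $n$ affine Laumon spaces. We also prove that this sum satisfies a factorized form of the equation and a base–fiber duality.

## 1. Introduction

A Virasoro conformal block with one degenerate field obeys a quantized Painlevé equation. The Painlevé equations also have many-body versions of Calogero type [7], whose quantizations admit solutions by $\beta$-ensemble integrals [19, 20]. This paper treats the $q$-difference counterpart of the many-body problem.

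For one degenerate field, or one surface defect in five-dimensional $SU(2)$ gauge theory, the equation was found by Shakirov [22]. Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada [2] identified it with Hasegawa's quantization of $q$-Painlevé VI [12]. They factorized it and conjectured that the affine Laumon partition function solves it. They proved this in [3], and conjectured a $\widehat{\mathfrak{gl}}_N$ version in [4]. Di Francesco and Kedem [10] proved the affine Toda counterpart in every rank. All these works concern a single defect. To our knowledge, no such equation has been given for several defects.

Let $x=(x_1,\dots,x_n)$ and $\ell=t^{n-1}$. We write
$$\varphi(cx^{\pm1})=\prod_{a=1}^n(cx_a^{\pm1};q)_\infty,\qquad \Phi(c)=(c;q,t)_\infty,\qquad \varphi_n(c)=\frac{\Phi(c)}{\Phi(t^nc)}=\prod_{j=0}^{n-1}(t^jc;q)_\infty .$$
The operator $T_{c,x}$ multiplies every $x_a$ by $c$. Let $P_\lambda=P_\lambda(x;q,t)$ be the Macdonald Laurent polynomial labelled by integers $\lambda_1\ge\dots\ge\lambda_n$.

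**Definition 1.1.** The $q$-Borel transformation in $n$ variables is
$$\mathcal BP_\lambda=b_\lambda P_\lambda,\qquad b_\lambda=\prod_{a=1}^n q^{\lambda_a(\lambda_a+1)/2}\,t^{-(a-1)\lambda_a}.$$
The $n$-particle Hamiltonian is
$$\mathcal H_n=\frac1{\varphi(qx)\varphi(\Lambda/x)}\,\mathcal B\,\frac{\varphi_n(\Lambda/\ell)\,\varphi_n(d_1d_2d_3d_4\Lambda/q)}{\varphi(-d_1x)\varphi(-d_2x)\varphi(-d_3\Lambda/x)\varphi(-d_4\Lambda/x)}\,\mathcal B\,\frac1{\varphi(d_1d_2x/q)\varphi(d_3d_4\Lambda/x)},$$
and the non-stationary equation is
$$\Psi=\mathcal H_n\,T_{qtQ,x}^{-1}\,T_{t^n,\Lambda}^{-1}\,\Psi.\tag{1.1}$$

For $n=1$ this is the equation of [2, 3]. Theorem 3.1 shows that its Heisenberg form is a quantum version of the matrix $q$-Painlevé VI system [16]. Proposition 2.3 extends the factorization found in [2].

To state the solution, put $\mathrm{PE}[\sum_c m_c\,c]=\prod_c(1-c)^{-m_c}$ for an integer combination of monomials $c\ne1$. We extend this by $\mathrm{PE}[c/((1-q)(1-t))]=1/\Phi(c)$. A star inverts all monomials.

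**Definition 1.2.** A *chain* consists of partitions
$$\lambda^0\supset\lambda^1\supset\dots\supset\lambda^n,\qquad \mu^0\subset\mu^1\subset\dots\subset\mu^n,$$
in which consecutive partitions differ by at most one box in each row. With $v_2/v_1=t^nQ$, set
$$K_a=t^av_1\sum_{(i,j)\in\lambda^a}q^{1-i}t^{j-1}+v_2\sum_{(i,j)\in\mu^a}q^{1-i}t^{j-1},$$
where $i$ is the row index. Put $|K_a|=|\lambda^a|+|\mu^a|$, $k_a=|K_a|-|K_{a-1}|$, and
$$\mathcal T=\frac{K_0}{v_1}+\frac qt v_2K_0^*+\frac{K_n}{v_2}+q\ell v_1K_n^*+(1-q)\Big[\sum_{a=1}^n(K_a-K_{a-1})(tK_{a-1}-K_a)^*-(1-t^{-1})K_0K_0^*\Big].$$
The partition function is
$$\mathcal Z_n=\sum_{\text{chains}}\Lambda^{|K_0|}\prod_{a=1}^nq^{k_a(k_a+1)/2}x_a^{k_a}\;\mathrm{PE}[\mathcal T]\prod_{\chi\in K_0}\frac{(\chi-\ell d_3v_1)(\chi-\ell d_4v_1)}{v_1\chi}\prod_{\chi\in K_n}\frac{(\chi-d_1v_2)(\chi-d_2v_2)}{v_2\chi}.$$

Section 6 shows that $\mathcal T$ has no constant term. Each coefficient of $\mathcal Z_n$ is a finite sum.

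For $n=1$, the chains are the torus fixed points of the affine Laumon space of type $A_1^{(1)}$, and $\mathcal T$ is its tangent character in the chainsaw quiver description [11]. In general, $\mathcal T$ is a sum of $n$ such characters minus $n-1$ tangent characters of the rank two instanton moduli space. It therefore describes $n$ successive Hecke modifications along one divisor. The proofs do not use this interpretation.

Our main result is the following.

**Theorem 1.3.** *For every $n\ge1$ and indeterminates $q,t,Q,d_1,\dots,d_4$, the series $\mathcal Z_n$ is symmetric in $x_1,\dots,x_n$. It is the unique symmetric formal solution $\Psi(\Lambda,x;d,Q)$ of (1.1) with constant term $1$.*

The case $n=1$ is the theorem of [3]. On the way we prove a base–fiber duality for the solution. Put
$$Q^\vee=\frac{\ell d_3d_4\Lambda}q,\qquad \mathcal N(Q;d)=\mathrm{PE}\bigg[Q\,\frac{t(1-d_1)(1-d_2)+qt^n\big(1-\frac1{\ell d_3}\big)\big(1-\frac1{\ell d_4}\big)}{(1-q)(1-t)}\bigg].$$

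**Theorem 1.4.** *Expand the coefficients of $\mathcal N\Psi$ at $Q=0$, and regard the result as a series in $Q$, $Q^\vee$ and the $Qx_a$. It is invariant under $Q\leftrightarrow Q^\vee$. That is,*
$$\mathcal N(Q;d)\,\Psi(\Lambda,x;d,Q)=\mathcal N(Q^\vee;d)\,\Psi\Big(\frac{qQ}{\ell d_3d_4},\frac{Qx}{Q^\vee};d,Q^\vee\Big).$$

Several ingredients come from earlier work.

- Truncating two masses, passing to Jackson sums and returning by polynomiality is the strategy of [3]. That paper also found the base–fiber duality of the truncated equations for $n=1$, and suggested a link between $\mathcal B$ and Cherednik's Gaussian.
- The proof in [3] uses Ito's $q$-KZ systems [13]. We replace them by the adjointness of a product of $n$ Macdonald operators, in the spirit of Rains's transformations of Selberg integrals [21].
- Proposition 4.1 is a duality of Kajihara type [14]. Its proof uses the evaluation symmetry in the manner of [6].

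Our results increase the number of defects, and they do not settle the higher rank conjecture of [4]. For a time step independent of $t$, we establish only the Heisenberg form.

Section 2 treats $\mathcal B$, the formal solution and the factorization. Section 3 derives the Heisenberg form, and Section 4 proves the kernel identities. Theorems 1.4 and 1.3 are proved in Sections 5 and 6.

## 2. Non-stationary difference equation for $n$ particles

Let $\mathbb K=\mathbb Q(q,t,Q,d_1,\dots,d_4)$, and set $\deg x_a=1$, $\deg\Lambda=2$. Let $\mathcal V$ be the space of series $\sum_{k\ge k_0}F_k$ with $F_k\in\mathbb K[x^{\pm1},\Lambda^{\pm1}]$ homogeneous of degree $k$. Every multiplication factor in $\mathcal H_n$ equals $1$ plus terms of positive degree.

### 2.1. The $q$-Borel transformation

For a function $r$ of one variable, define
$$D^\pm(\xi;r)=\sum_{I\subset\{1,\dots,n\}}(-\xi)^{|I|}t^{\pm\binom{|I|}2}\prod_{a\in I,\,b\notin I}\frac{t^{\pm1}x_a-x_b}{x_a-x_b}\prod_{a\in I}r(x_a)T_{q,x_a}^{\pm1}.$$
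We use three properties. The first is Macdonald's theorem together with $P_\lambda(x;q^{-1},t^{-1})=P_\lambda(x;q,t)$ [17, VI.4]. The other two follow from the definition.

- **(a)** $D^\pm(\xi;1)P_\lambda=\prod_a\big(1-\xi(q^{\lambda_a}t^{n-a})^{\pm1}\big)P_\lambda$.
- **(b)** If $h=\prod_ah_1(x_a)$, then $h^{-1}D^\pm(\xi;r)h=D^\pm\big(\xi;\,r(x)h_1(q^{\pm1}x)/h_1(x)\big)$.
- **(c)** If $y_a=c/x_a$, then $D^+(\xi;r)$ in the variables $x$ equals $D^-(\ell\xi;r)$ in the variables $y$, with $r$ rewritten as a function of $y$.

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
$$\mathsf T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad(\omega F)(x)=F(qx_n,x_1,\dots,x_{n-1}),$$
$$X=x_n,\quad Y=\omega\mathsf T_1^{-1}\cdots\mathsf T_{n-1}^{-1},\quad R=X\mathsf T_{n-1}^{-1}\cdots\mathsf T_1^{-1},\quad C=\ell^{-1}\mathsf T_{n-1}\cdots\mathsf T_1\mathsf T_1\cdots\mathsf T_{n-1}.$$
We quote the following facts from [5, Sections 2, 4, 5]. First,
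$$YX=q\ell^{-1}X\omega\mathsf T_1\cdots\mathsf T_{n-1}=qXYC.\tag{2.1}$$
The nonsymmetric Macdonald polynomials $E_\eta$ extend to a basis indexed by $\eta\in\mathbb Z^n$ on multiplying by powers of $x_1\cdots x_n$. They satisfy
$$YE_\eta=q^{\eta_n}t^{-\#\{a<n:\,\eta_a\ge\eta_n\}}E_\eta,\qquad RE_\eta\in\mathbb K E_{\eta'},\quad\eta'=(\eta_2,\dots,\eta_n,\eta_1+1).$$
The span of the $E_\eta$ with $\eta\in S_n\lambda$ contains $P_\lambda$ and is stable under the $\mathsf T_i$. We extend $\mathcal B$ to $\mathcal V$ by letting it act on this span as $b_\lambda$.

The next lemma is a known property of the Gaussian [8, 9]. We include a proof to fix the normalization.

**Lemma 2.1.** *The operator $\mathcal B$ commutes with $\mathsf T_i$ and $Y$, and $\mathcal BX\mathcal B^{-1}=YX$. On symmetric series,*
$$\mathcal B^{\pm1}\prod_a(1-\xi x_a)\,\mathcal B^{\mp1}=D^\pm\big((q/\ell)^{\pm1}\xi;\,x\big).\tag{2.2}$$

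*Proof.* The commutation statements follow from the definition. Passing from $\eta$ to $\eta'$ raises by one the entry in position $1+\#\{a<n:\eta'_a\ge\eta'_n\}$ of the sorted sequence. This multiplies $b_\lambda$ by the $Y$-eigenvalue of $E_{\eta'}$. Hence
$$\mathcal BR\mathcal B^{-1}=YR=q\ell^{-1}X\omega,$$
and therefore $\mathcal BX\mathcal B^{-1}=YX$.

Let $F$ be symmetric and $I=\{n-k+1,\dots,n\}$. Write $x_I=\prod_{a\in I}x_a$ and $T_I=\prod_{a\in I}T_{q,x_a}$. If $s_iG=G$, then $\mathsf T_i^{-1}G=t^{-1}G$ and $\mathsf T_i^{-1}(x_{i+1}G)=x_iG$. Induction on $k$ gives
$$R^kF=\ell^{-k}t^{\binom k2}x_IF,\qquad (X\omega)^kF=x_IT_IF.$$
Thus $\mathcal B(x_IF)=q^kt^{-\binom k2}x_IT_I\mathcal BF$.

Now apply the Hecke symmetrizer, which commutes with $\mathcal B$ and is given by [18, Section 5.5]
$$\sum_{w\in S_n}\mathsf T_wG=\sum_{w\in S_n}w\Big(G\prod_{a<b}\frac{x_a-tx_b}{x_a-x_b}\Big).$$
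Up to a common constant, it replaces $x_IT_I$ by $\sum_{|I|=k}\prod_{a\in I,b\notin I}\frac{tx_a-x_b}{x_a-x_b}\,x_IT_I$, and $x_I$ by the same sum without $T_I$. The latter sum is a symmetric polynomial of degree $k$ and of degree at most one in each variable. Its leading coefficient shows that it equals $t^{k(n-k)}e_k(x)$.

This proves (2.2) with the upper signs. Inverting $q$ and $t$ gives the lower signs. ∎

### 2.2. Formal solution and factorization

**Proposition 2.2.** *The symmetric solutions of (1.1) in $\mathcal V$ form a one-dimensional space. It is spanned by a series $\Psi=1+(\text{positive degree})$ whose coefficients lie in $\mathbb Q(q,t,Q)[d_1,\dots,d_4]$.*

*Proof.* The operator in (1.1) does not lower degree. Its degree-preserving part acts on $\Lambda^kP_\lambda$ by $b_\lambda^2(qtQ)^{-|\lambda|}t^{-nk}$. Suppose this equals $1$. The power of $Q$ forces $|\lambda|=0$, then the power of $q$ forces $\sum\lambda_a^2=0$, and finally $k=0$. So the equation can be solved uniquely degree by degree, dividing only by quantities independent of the $d_i$. ∎

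From now on $\Psi$ denotes this solution. Define an involution of the masses by
$$\tilde d=\Big(\frac q{tQd_1},\;d_2,\;d_3,\;\frac{qQ}{\ell d_4}\Big).$$

**Proposition 2.3.** *Set*
$$\mathsf c(\Lambda;d)=\frac{\Phi(td_1d_4\Lambda/q)\,\Phi(d_2d_3\Lambda)}{\Phi(t\Lambda)\,\Phi(t^nd_1d_2d_3d_4\Lambda/q)},$$
$$(\mathcal SF)(\Lambda,x;d)=\frac{\mathsf c(\Lambda;d)}{\varphi(qx)\varphi(\Lambda/x)}\,\mathcal B\,\frac1{\varphi(-d_2x)\varphi(-d_3\Lambda/x)}\,F\Big(\frac{d_1d_4\Lambda}q,-\frac{d_1x}q;\tilde d\Big).$$
*Then $\mathcal S^2=\mathcal H_nT_{qtQ,x}^{-1}T_{t^n,\Lambda}^{-1}$ and $\mathcal S\Psi=\Psi$.*

*Proof.* Performing the substitution twice sends $(\Lambda,x,d)$ to $(\Lambda/t^n,x/(qtQ),d)$. Performing it once sends the arguments $qx,\ \Lambda/x,\ -d_2x,\ -d_3\Lambda/x$ to $-d_1x,\ -d_4\Lambda/x,\ d_1d_2x/q,\ d_3d_4\Lambda/x$. Moreover,
$$\mathsf c(\Lambda;d)\,\mathsf c(d_1d_4\Lambda/q;\tilde d)=\varphi_n(\Lambda/\ell)\,\varphi_n(d_1d_2d_3d_4\Lambda/q).$$
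Since $\mathcal B$ commutes with scalings, the formula for $\mathcal S^2$ follows. Hence $\mathcal S\Psi$ solves (1.1), and its constant term is $1$. ∎

## 3. Heisenberg form of the matrix $q$-Painlevé VI equation

In this section the time step is an independent parameter $s$. Put
$$\mathsf S=T_{qtQ,x}^{-1}T_{s,\Lambda}^{-1},\qquad h=\varphi(td_1d_2Qx)\,\varphi\Big(\frac{sd_3d_4\Lambda}{qtQx}\Big),\qquad\mathsf U=h^{-1}\mathcal H_n\mathsf S\,h.$$
The dynamical variables are $f=X^{-1}Y$ and $g=X^{-1}$. Their evolutions are $\overline f=\mathsf Uf\mathsf U^{-1}$ and $\underline g=\mathsf U^{-1}g\mathsf U$.

**Theorem 3.1.** *The element $C$ commutes with $\mathsf U$, and $f^{-1}gfg^{-1}=qC$. On $\mathcal V$,*
$$fC\overline f=tQ\,\mathsf a_3\mathsf a_4\frac{(g-\mathsf a_1)(g-\mathsf a_2)}{(g-\mathsf a_3)(g-\mathsf a_4)},\qquad \underline g\,Cg=\frac{\mathsf b_3\mathsf b_4}{q^2tQ}\,\frac{(f+\mathsf b_1)(f+\mathsf b_2)}{(f+\mathsf b_3)(f+\mathsf b_4)},$$
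*where*
$$\mathsf a=\Big(q,\;td_1d_2Q,\;\frac q\Lambda,\;\frac{q^2tQ}{sd_3d_4\Lambda}\Big),\qquad\mathsf b=qtQ\Big(d_1,\;d_2,\;\frac q{sd_3\Lambda},\;\frac q{sd_4\Lambda}\Big).$$

*Proof.* The denominators are invertible because $\Lambda f$ and $\Lambda g$ raise degree. The first two claims follow from Lemma 2.1 and (2.1).

Write $\mathsf U=H\mathsf S$ with $H=\mathsf A\mathcal B\mathsf B\mathcal B$. Here $\mathsf A=1/(h\,\varphi(qx)\varphi(\Lambda/x))$, and $\mathsf B$ is the middle factor of $\mathcal H_n$. Symmetric functions commute with the $\mathsf T_i$, so
$$\mathsf A^{-1}Y\mathsf A=X^2r_1(g)Y,\qquad\mathsf B^{-1}Y\mathsf B=X^2r_2(g)Y,$$
$$r_1(g)=\frac{(g-\mathsf a_1)(g-\mathsf a_2)}{(1-g/\mathsf a_3)(1-g/\mathsf a_4)},\qquad r_2(g)=\frac{(g+d_1)(g+d_2)}{(1+d_3\Lambda g/q)(1+d_4\Lambda g/q)}.$$
Lemma 2.1 gives $\mathcal Bf\mathcal B^{-1}=g$ and $\mathcal Bg\mathcal B^{-1}=(YX)^{-1}$. Therefore
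$$HfH^{-1}=(YX)^{-1}X^2r_1(g),\qquad H^{-1}gH=r_2(f)\,Y^{-1}XY.$$
By (2.1), these identities read
$$fC\,(HfH^{-1})=q^{-1}r_1(g),\qquad (H^{-1}gH)\,Cg=q^{-1}r_2(f).$$
Finally, conjugation by $\mathsf S$ multiplies $f$ and $g$ by $qtQ$ and divides $\Lambda$ by $s$. ∎

**Remark 3.2.** For $n=1$ and $s=t$ we have $C=1$, and we recover the Heisenberg equations of [2]. In general $C$ is a Jucys–Murphy element. The operators $f,g,C$ preserve the series symmetric in $x_1,\dots,x_{n-1}$, and there $(C-t^{n-1})(C-t^{-1})=0$. This is the structure of Kawakami's system [16], where the multiplicative commutator of the two dynamical matrices is a constant matrix with two eigenvalues.

## 4. Kernel identities

Introduce variables $z=(z_1,\dots,z_N)$, and put
$$\Pi(x,z)=\prod_{a,i}(1-x_az_i),\qquad\rho(A,B)=\prod_i\frac{(Az_i;t)_\infty}{(Bz_i;t)_\infty},\qquad\Gamma_J(z)=\prod_{j\in J,\,i\notin J}\frac{qz_j-z_i}{z_j-z_i}.$$
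One may take $|t|<1$ to define $\rho$. Only ratios that are finite products will matter. The Macdonald operator in $z$, with $q$ and $t$ exchanged, is
$$\mathsf D(y)=\sum_{J\subset\{1,\dots,N\}}(-y)^{|J|}q^{\binom{|J|}2}\Gamma_J(z)\prod_{j\in J}T_{t,z_j}.$$
Define a polynomial $U$ in $y=(y_1,\dots,y_n)$ by
$$\mathsf D(y_1)\cdots\mathsf D(y_n)\,\rho(A,B)=\rho(t^nA,B)\,U(y,z;A,B).$$

**Proposition 4.1.** *With $D^-$ acting on $y$,*
$$U(y,z;A,B)=\prod_a(y_a;q)_N\,\prod_{i=1}^ND^-(\ell z_i;r)\cdot1,\qquad r(y)=\frac{A-q^{N-1}By}{1-q^{N-1}y}.\tag{4.1}$$
*In particular, $U$ is also a polynomial in $z$.*

*Proof.* Both sides are rational in $B$, so it suffices to treat $B=t^mA$ for integers $m\ge n$. For a partition $\kappa$ with at most $m$ parts, put $\sigma_\kappa=(t^{j-1}q^{-\kappa_j})_{j=1}^m$. The dual Cauchy identity [17, VI (5.4)] gives
$$\rho(A,t^mA)=\Pi(A\sigma_\varnothing,z)=\sum_{\kappa\subset(N^m)}(-A)^{|\kappa|}P_\kappa(\sigma_\varnothing)\,P_{\kappa'}(z;t,q).$$
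Summing over the boxes of $\kappa$ by rows and by columns yields
$$\sum_{i=1}^Nt^{\kappa_i'}q^{N-i}=\frac{1-q^Nt^m}{1-q}-q^N\frac{1-t}{1-q}\sum_{j=1}^m\sigma_{\kappa,j}.$$
Let $\mathsf Q_\nu$ be the basis dual to $P_\nu$. By the Cauchy identity [17, VI (4.13)], the eigenvalue of $\prod_a\mathsf D(y_a)$ on $P_{\kappa'}(z;t,q)$ is
$$\prod_{a,i}(1-y_at^{\kappa'_i}q^{N-i})=\frac{\varphi(y)}{\varphi(q^Nt^my)}\sum_\nu\mathsf Q_\nu(q^Ny)P_\nu(\sigma_\kappa),$$
where $\nu$ has at most $n$ parts.

The evaluation symmetry [17, VI (6.6)], with $q$ and $t$ inverted, states that $P_\kappa(\sigma_\varnothing)P_\nu(\sigma_\kappa)=P_\nu(\sigma_\varnothing)P_\kappa(\sigma_\nu)$. After this substitution, the sum over $\kappa$ becomes
$$\Pi(A\sigma_\nu,z)=\rho(t^nA,t^mA)\prod_{i}\prod_{a=1}^n(1-Az_it^{a-1}q^{-\nu_a}).$$
By (a), the last product is the eigenvalue of $\prod_iD^-(\ell Az_i;1)$ on $\mathsf Q_\nu$. Summing over $\nu$ gives
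$$U=\frac{\varphi(y)}{\varphi(q^Nt^my)}\prod_iD^-(\ell Az_i;1)\,\frac{\varphi(q^Nt^my)}{\varphi(q^Ny)}.$$
Property (b) turns this into (4.1). ∎

**Lemma 4.2.** *As power series in $\alpha$ and $\beta$,*
$$\mathcal B\Big[\frac1{\varphi(\alpha x)\varphi(\beta/x)}\Big]=\frac{\varphi(-q\alpha x)\,\varphi(-\ell\beta/x)}{\varphi_n(\alpha\beta)}.$$

*Proof.* By (2.2), the left side satisfies $F(q\alpha,\beta)=D^+(q\alpha/\ell;x)F(\alpha,\beta)$. This recursion determines $F$ from $F(0,\beta)$. For the right side, the recursion amounts to
$$\sum_I(-\alpha\beta)^{|I|}t^{\binom{|I|}2}\prod_{a\in I,\,b\notin I}\frac{tx_a-x_b}{x_a-x_b}\prod_{a\in I}\Big(1+\frac{qx_a}{\ell\beta}\Big)\prod_{b\notin I}(1+q\alpha x_b)=(\alpha\beta;t)_n.$$
This is (4.1) with $(n,N,q,t)$ replaced by $(1,n,t,q)$, taken at $y=\alpha\beta$, $A=-q\alpha$, $B=-q/(\ell\beta)$. Indeed, $r(y)=0$ at that point.

The lemma follows for $\beta=0$. The inversion $x\mapsto1/x$ sends $P_\lambda$ to $P_{(-\lambda_n,\dots,-\lambda_1)}$ and multiplies $b_\lambda$ by $(\ell/q)^{|\lambda|}$. This gives the case $\alpha=0$, and the recursion then gives the general case. ∎

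The polynomial $U$ can now be expressed through $\mathcal B^{-1}$ or through $\mathcal B$. These two expressions will supply the two halves of $\mathcal H_n$.

**Proposition 4.3.** *For $y=-x/(q^NB)$, expanding in $x$ and $A/x$,*
$$U=\frac{\varphi(y)\,\varphi(-qA/x)}{\varphi_n(qA/B)}\;\mathcal B^{-1}\Big[\varphi(qx/B)\,\varphi(q\ell A/x)\,\Pi(x,z)\Big].\tag{4.2}$$
*For $y=-\ell A/(q^Nx)$, expanding in $x$ and $B/x$,*
$$U=\prod_a\Big((-y_a)^Nq^{\binom N2}\Big)\frac{\varphi_n(B/(\ell A))}{\varphi(q/y)\,\varphi(-\ell B/x)}\;\mathcal B\Big[\frac{\Pi(x,z)}{\varphi(x/(\ell A))\,\varphi(B/x)}\Big].\tag{4.3}$$

*Proof.* Apply (2.2) and Lemma 4.2 to the right side of (4.2). It becomes
$$\varphi(y)\varphi(-qA/x)\prod_iD^-(\ell z_i;x/q)\,\frac1{\varphi(-x/B)\varphi(-qA/x)}.$$
Move the last factor to the left by (b). The prefactor becomes $\prod_a(y_a;q)_N$, and $x/q$ becomes $(A+x/q)/(1+x/(qB))=r(y)$. This is (4.1).

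The same steps turn the right side of (4.3) into
$$\prod_a\Big((-y_a)^Nq^{\binom N2}(q^{1-N}/y_a;q)_N\Big)\prod_iD^+\Big(z_i;\frac{B+qx/\ell}{1+qx/(\ell A)}\Big)\cdot1.$$
The prefactor is again $\prod_a(y_a;q)_N$, and the fraction is again $r(y)$. Property (c) gives (4.1). ∎

## 5. Jackson sums and base–fiber duality

### 5.1. Solution for truncated masses

Fix integers $N_1,N_2\ge0$, and put $N=N_1+N_2$ and $m_p=q^{N_p}$ for $p=1,2$. Split $\{1,\dots,N\}$ into consecutive blocks $\mathsf I_1,\mathsf I_2$ of sizes $N_1,N_2$. Let $A_1,A_2,B_1,B_2$ be generic, and let $\zeta$ be a formal variable.

Let $z^\circ$ be the point whose $p$-th block is $(t/A_p)(q^{N_p-1},\dots,q,1)$. Let $L$ be the set of $\nu\in\mathbb Z^N$ that are weakly decreasing in each block. For $\nu\in L$ put $z_i=t^{\nu_i}z_i^\circ$, and define
$$w(\nu)=\prod_{i\ne j}\frac{(qz_i^\circ/z_j^\circ;t)_{\nu_i-\nu_j}}{(z_i^\circ/z_j^\circ;t)_{\nu_i-\nu_j}},\qquad\langle F,G\rangle=\sum_{\nu\in L}\zeta^{|\nu|}w(\nu)F(z)G(z).$$
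No factor of $w$ vanishes on $L$. With $u=z_i^\circ/z_j^\circ$ and $m=\nu_i-\nu_j$, the pair $\{i,j\}$ contributes
$$q^{-m}\,\frac{1-t^mu}{1-u}\,\frac{(qu;t)_m}{(tu/q;t)_m}\qquad(i<j).\tag{5.1}$$

**Lemma 5.1.** *Suppose the second block of $\nu$ is bounded below on the support of $F$, and the first block is bounded below on the support of $G$. Then*
$$\langle F,\mathsf D(y)G\rangle=(-y/\zeta)^Nq^{\binom N2}\big\langle\mathsf D(\zeta q^{1-N}/y)\,T_{t,z}^{-1}F,\;G\big\rangle.$$

*Proof.* Finitely many terms contribute to each power of $\zeta$. Let $\nu'$ be obtained from $\nu$ by adding $1$ to the entries in $J$, and let $z'$ be the corresponding point. If $\nu\in L$ and $\nu'\notin L$, then $\Gamma_J(z)=0$. If $\nu'\in L$ and $\nu\notin L$, then $\Gamma_{J^c}(z')=0$.

If both lie in $L$, then $w(\nu)\Gamma_J(z)=w(\nu')\Gamma_{J^c}(z')$. Indeed, a pair $j\in J$, $i\notin J$ with $v=z_j/z_i$ contributes
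$$\frac{(1-qv)(1-tv)}{(1-v)(q-tv)}$$
to both $w(\nu')/w(\nu)$ and $\Gamma_J(z)/\Gamma_{J^c}(z')$. Now sum over $(\nu',J^c)$ instead of $(\nu,J)$, using $\binom{N-k}2=\binom N2-k(N-1)+\binom k2$. ∎

The parameters of the sum and of the equation are related by
$$\Lambda=\frac{qA_1}{tB_2},\quad Q=\frac{m_2\zeta B_2}{m_1A_2},\quad d_1=\frac{m_1}\zeta,\quad d_2=\frac1{m_2},\quad d_3=\frac1{\ell m_1},\quad d_4=\frac{tm_2\zeta B_1B_2}{A_1A_2}.\tag{5.2}$$
We expand in $\Lambda$ with $A_2$, $B_2$ and $B_1/A_1$ fixed. Coefficients are Laurent series in $\zeta$. Proposition 2.2 holds over this field, since $Q$ remains transcendental over $\mathbb Q(q,t)$.

Set $W=\rho(A_1,B_1)\rho(A_2,B_2)$. It vanishes on $L$ unless all $\nu_i\ge0$. Define
$$I(\Lambda,x)=\frac{\langle W,\Pi(x,\cdot)\rangle}{W(z^\circ)\prod_a\prod_{i\in\mathsf I_1}(-x_az_i^\circ)}.$$
We also need two scalar factors. In the first, $i\in\mathsf I_1$, $j\in\mathsf I_2$ and $z=z^\circ$:
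$$E(\Lambda)=\prod_{i,j}\Big(1-\frac{z_j}{z_i}\Big)\frac{(tz_j/(qz_i);t)_\infty}{(qz_j/z_i;t)_\infty}\prod_i\frac{(t/(B_2z_i);t)_\infty}{(t/(A_2z_i);t)_\infty}\prod_j\frac{(A_1z_j;t)_\infty}{(B_1z_j;t)_\infty},$$
$$\mathcal G(\alpha,\beta)=\frac{\prod_{i=1}^{N_1}(t^nq^i\alpha;t)_\infty}{\prod_{j=1}^{N_2}(tq^{-j}\beta;t)_\infty}.$$
Note that $E=1+O(\Lambda)$. Summing geometric progressions inside $\mathrm{PE}$ gives, under (5.2),
$$\mathcal N(Q;d)=\frac{\mathcal G(Q/(\ell d_4),\,d_1Q)}{\mathcal G(Q,Q)},\qquad\mathcal N(Q;\tilde d)=\frac{\mathcal G(d_4/q,\,q/(td_1))}{\mathcal G(Q,Q)}.\tag{5.3}$$

**Proposition 5.2.** $E(\Lambda)\,I(\Lambda,x)=\mathcal N(Q;\tilde d)\,\Psi(\Lambda,x/B_2;d,Q)$.

*Proof.* Both sides are invariant under a common scaling of $A_p$, $B_p$ and $x$, so we take $B_2=1$.

*Step 1: the constant term.* As $\Lambda\to0$, the first block of $z$ tends to infinity. By (5.1), a pair $i\in\mathsf I_1$, $j\in\mathsf I_2$ contributes $q^{\nu_i-\nu_j}$ in the limit. Relative to its value at $z^\circ$, the factor $\rho(A_2,1)$ contributes $A_2^{-\nu_i}$ for $i\in\mathsf I_1$. The factor $\rho(A_1,B_1)$ contributes $1$ on $\mathsf I_2$. The normalized kernel is
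$$\prod_a\Big[\prod_{i\in\mathsf I_1}t^{\nu_i}\Big(1-\frac1{x_az_i}\Big)\prod_{j\in\mathsf I_2}(1-x_az_j)\Big].$$
So $I$ has no terms of negative degree, and its degree zero part is a product of two one-block sums.

For one block of size $M$, the $q$-Selberg summation [1, 15] states that
$$\sum_{\nu_1\ge\dots\ge\nu_M\ge0}\xi^{|\nu|}w(\nu)\frac{\rho(A,B)(z)}{\rho(A,B)(z^\circ)}=\prod_{i=1}^M\frac{(\xi q^{i-1}tB/A;t)_\infty}{(\xi q^{1-i};t)_\infty}.$$
Here $\xi=t^nm_2\zeta/A_2=t^nm_1Q$ for the first block, and $\xi=\zeta/m_1=1/d_1$ for the second. By (5.3), the product is $\mathcal N(Q;\tilde d)$.

*Step 2: one pairing computed in two ways.* Put $W'=\rho(A_1/t^n,B_1/t^n)\rho(A_2,1)$, and set
$$S(x)=\frac{\langle W,\Pi(x,\cdot)\rangle}{W(z^\circ)},\qquad S'(x)=\frac{\langle W',\Pi(x,\cdot)\rangle}{W(z^\circ)},$$
$$\mathcal J(y)=\frac{\big\langle\rho(A_2,B_1),\;\mathsf D(y_1)\cdots\mathsf D(y_n)\,\rho(A_1/t^n,1)\big\rangle}{W(z^\circ)}.\tag{5.4}$$
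Let the Macdonald operators act to the right. Formula (4.2), with $(A,B)=(A_1/t^n,1)$, gives
$$\mathcal J(-x/q^N)=\frac{\varphi(-x/q^N)\,\varphi(-\Lambda/(\ell x))}{\varphi_n(\Lambda/\ell)}\,\mathcal B^{-1}\,\varphi(qx)\varphi(\Lambda/x)\,S(x).\tag{5.5}$$

Next move all $n$ operators to the left by Lemma 5.1. They then act on $\rho(A_2/t^n,B_1/t^n)$, with arguments $-q\zeta/x_a$. Apply (4.3) in the variable $x/\theta$, where
$$\theta=q^{N+1}t\zeta/A_2=m_1^2\,qtQ.$$
The monomial prefactors in Lemma 5.1 and (4.3) cancel, leaving
$$\mathcal J(-x/q^N)=\frac{\varphi_n(B_1/(\ell A_2))}{\varphi(-x/\zeta)\,\varphi(-\theta B_1/(tx))}\,\mathcal B\,\frac{S'(x/\theta)}{\varphi(tx/(\theta A_2))\,\varphi(\theta B_1/(t^nx))}.\tag{5.6}$$
The operators can be exchanged with the sums over $L$. Indeed, the summands have bounded degree in $x$, and their orders in $\Lambda$ are uniformly bounded below. So each output coefficient involves finitely many input coefficients.

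*Step 3: normalization.* Put $e=x_1\cdots x_n$ and $c_0=\prod_{i\in\mathsf I_1}(-z_i^\circ)^n$. Then $S=c_0e^{N_1}I(\Lambda,x)$.

The support of $W'$ starts at $\nu^\star=(n^{N_1},0^{N_2})$. The corresponding point $z^\star$ is the base point for the parameter $\Lambda/t^n$. From (5.1) and the definition of $E$,
$$w(\nu^\star)\frac{W'(z^\star)}{W(z^\circ)}=\Big(\frac{m_2}{A_2}\Big)^{nN_1}\frac{E(\Lambda/t^n)}{E(\Lambda)}.$$
Shifting the summation by $\nu^\star$ therefore gives
$$S'(x)=c_0e^{N_1}\Big(\frac{t^nm_2\zeta}{A_2}\Big)^{nN_1}\frac{E(\Lambda/t^n)}{E(\Lambda)}\,I(\Lambda/t^n,x).$$
Definition 1.1 also gives
$$e^{-N_1}\mathcal Be^{N_1}=b\,\mathcal BT_{m_1,x},\qquad b^2=(qm_1/\ell)^{nN_1}.\tag{5.7}$$

Equate (5.5) and (5.6), solve for $S$, and move $e^{N_1}$ to the left by (5.7). This replaces $x$ by $m_1x$ in the middle factors, and by $m_1^2x$ in the rightmost factors. By (5.2), the resulting arguments are exactly those of $\mathcal H_n$. The remaining constant is
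$$b^2\,\theta^{-nN_1}(t^nm_2\zeta/A_2)^{nN_1}=1.$$
Since $m_1^2/\theta=1/(qtQ)$, the series $EI$ solves (1.1). Step 1 and Proposition 2.2 finish the proof. ∎

### 5.2. Proof of Theorem 1.4

Under (5.2) we have $Q^\vee=m_2\zeta B_1/(m_1A_2)$. So exchanging $B_1$ and $B_2$ interchanges $Q$ and $Q^\vee$, while it fixes all the $d_i$ and $Qx/B_2$. From the definition of $E$,
$$E=E_0\,\mathcal G\big(Q^\vee/(\ell d_4),\,d_1Q^\vee\big),$$
where $E_0$ does not involve $B_1$ or $B_2$. Proposition 5.2 and (5.3) now give
$$\mathcal N(Q;d)\,\Psi(\Lambda,x/B_2;d,Q)=E_0\,I\;\frac{\mathcal G\big(\frac Q{\ell d_4},d_1Q\big)\,\mathcal G\big(\frac{Q^\vee}{\ell d_4},d_1Q^\vee\big)}{\mathcal G\big(\frac{d_4}q,\frac q{td_1}\big)}.\tag{5.8}$$

Each summand of $I$ is a symmetric polynomial in $B_1,B_2$. Its expansion in $\Lambda$ is its expansion in $A_1/A_2$, which respects this symmetry. Use the variables
$$\beta_p=B_p/A_2,\qquad\varepsilon=B_1B_2/(A_1A_2),\qquad\text{so that}\quad A_1/A_2=\beta_1\beta_2/\varepsilon.$$
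By Step 1, $I$ has no negative powers of $\beta_1$. By symmetry it has none of $\beta_2$. Hence all factors on the right of (5.8) are power series in $\zeta,\beta_1,\beta_2$, with coefficients that are Laurent polynomials in $\varepsilon$ and $x/A_2$. The right side is symmetric in this ring.

On the left, expanding in $\zeta$ is the same as expanding in $Q$ at fixed $d$, because the denominators of $\Psi$ involve no masses. This proves the theorem for $d_2=q^{-N_2}$ and $\ell d_3=q^{-N_1}$. Every coefficient of the asserted identity is a Laurent polynomial in $d_2$ and $d_3$. Since $N_1$ and $N_2$ are arbitrary, it holds for generic masses. ∎

## 6. Relation to affine Laumon spaces

We prove Theorem 1.3 by identifying the pairing (5.4) first with $\Psi$ and then with $\mathcal Z_n$. We keep $B_2=1$ and the dictionary (5.2).

### 6.1. The pairing as a solution

Below, $c$ and $c'$ denote Laurent series in $\Lambda$ that are independent of $\zeta$ and $y$. Insert Proposition 5.2 into (5.5), and use (5.7) and $\mathcal S\Psi=\Psi$. The factors $E$ and $\mathsf c(\Lambda;d)$ do not depend on $\zeta$. For $y=-d_2x$ we obtain
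$$\mathcal J(y)=c\,(y_1\cdots y_n)^{N_1}\,\mathcal N(Q;\tilde d)\,\Psi\Big(\frac{d_1d_4\Lambda}q,-\frac{d_1x}q;\tilde d,Q\Big).$$
The masses $\tilde d$ do not depend on $\zeta$, and $Q$ is proportional to $\zeta$. So Theorem 1.4 applies with masses $\tilde d$, and gives
$$\mathcal J(y)=c'\,(y_1\cdots y_n)^{N_1}\,\Psi(\hat\Lambda,\hat x;\tilde d,\hat Q),\tag{6.1}$$
$$\hat\Lambda=\frac{d_4}{d_3},\qquad\hat x=\frac y{d_2d_3\Lambda},\qquad\hat Q=\frac{d_1d_3Q\Lambda}q.$$
Put $u_p=t/A_p$ and $v_p=u_pq^{N_p-1}$. Then (5.2) becomes
$$\begin{gathered}v_2/v_1=t^n\hat Q,\qquad u_1=q\ell d_3v_1,\qquad u_2=qd_2v_2,\qquad B_1^{-1}=\ell\tilde d_4v_1,\qquad B_2^{-1}=\tilde d_1v_2,\\ \zeta=t\tilde d_1\tilde d_4\hat\Lambda/q^2,\qquad-m_1y_a=\gamma\hat x_a,\qquad\gamma=-t\hat Q\tilde d_1d_2/(\ell d_3).\end{gathered}\tag{6.2}$$

### 6.2. The pairing as an instanton sum

Expand the Macdonald operators in (5.4). The terms are labelled by sequences $\nu^0,\dots,\nu^n\in L$, where $\nu^a$ is obtained from $\nu^{a-1}$ by adding $1$ on a subset $J_a$. Write the two blocks of $\nu^a$ as $\lambda^a+(a^{N_1})$ and $\mu^a$.

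The two factors $\rho$ vanish unless $\mu^0\ge0$ and $\lambda^n\ge0$. So the terms correspond exactly to the chains in which $\lambda^0$ has at most $N_1$ rows and $\mu^n$ has at most $N_2$ rows. Also $|J_a|=N_1+k_a$.

Let $Z_p=(u_p-qv_p)/(1-q)$ be the sum of the $p$-th block of $z^\circ$. The coordinates of the point attached to $\nu^a$ sum to $t^aZ_1+Z_2-(1-t)K_a$. Hence, at the point attached to $\nu^{a-1}$,
$$\sum_{j\in J_a}z_j=t^{a-1}Z_1+\Delta_a,\qquad\sum_{i\notin J_a}z_i=Z_2+\Delta_a',$$
where $\Delta_a=K_a-K_{a-1}$ and $\Delta_a'=tK_{a-1}-K_a$. We also have
$$w(\nu)=\mathrm{PE}\Big[\frac{1-q}{1-t}\sum_{i,j}\Big(\frac{z_i^\circ}{z_j^\circ}-\frac{z_i}{z_j}\Big)\Big],\qquad\Gamma_J(z)=\mathrm{PE}\Big[(1-q)\sum_{j\in J,\,i\notin J}\frac{z_j}{z_i}\Big].$$

Divide each factor by its value on the empty chain. The weight $w(\nu^0)$, the coefficient $\Gamma_{J_a}$ and the product of the two factors $\rho$ become $\mathrm{PE}$ of the following three characters, in this order:
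$$\sum_{p=1}^2\Big[\Big(\frac1{v_p}-\frac q{u_p}\Big)K_0+\frac{qv_p-u_p}tK_0^*\Big]-(1-q)(1-t^{-1})K_0K_0^*,$$
$$\Big(\frac1{v_2}-\frac q{u_2}\Big)\Delta_a+t^{a-1}(u_1-qv_1)\Delta_a'^*+(1-q)\Delta_a\Delta_a'^*,$$
$$\Big(\frac t{u_2}-B_1\Big)K_0+\Big(\frac1{\ell u_1}-B_2\Big)K_n.$$
The linear terms telescope, since $\sum_a\Delta_a=K_n-K_0$ and $\sum_at^{a-1}\Delta_a'^*=t^{-1}K_0^*-\ell K_n^*$. The total character is
$$\mathcal T-\Big(\frac q{u_1}+B_1\Big)K_0-\Big(\frac q{u_2}+B_2\Big)K_n+\Big(\frac{tK_0}{u_2}-\frac{u_2K_0^*}t\Big)+\Big(\frac{K_n}{\ell u_1}-\ell u_1K_n^*\Big).\tag{6.3}$$

All the original factors are finite and nonzero, so (6.3) has no constant term. The terms following $\mathcal T$ have none either. Every chain occurs for large $N_1,N_2$, so $\mathcal T$ never has a constant term. This justifies Definition 1.2.

Since $\mathrm{PE}[\xi-\xi^{-1}]=-\xi^{-1}$ for a monomial $\xi\neq1$, the relative weight of a chain is
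$$\zeta^{|K_0|}\prod_a(-m_1y_a)^{k_a}q^{\binom{k_a}2}\;\mathrm{PE}[\mathcal T]\prod_{\chi\in K_0}\frac{-u_2}{t\chi}\Big(1-\frac{q\chi}{u_1}\Big)(1-B_1\chi)\prod_{\chi\in K_n}\frac{-\ell u_1}\chi\Big(1-\frac{q\chi}{u_2}\Big)(1-B_2\chi).$$
Now substitute (6.2). Because $\sum_ak_a=|K_n|-|K_0|$, we may assign a factor $\zeta/\gamma$ to each $\chi\in K_0$ and a factor $\gamma$ to each $\chi\in K_n$. The two kinds of factors become
$$\frac{\hat\Lambda}q\cdot\frac{(\chi-\ell d_3v_1)(\chi-\ell\tilde d_4v_1)}{v_1\chi}\qquad\text{and}\qquad q\cdot\frac{(\chi-\tilde d_1v_2)(\chi-d_2v_2)}{v_2\chi}.$$
The remaining powers of $q$ change $q^{\binom{k_a}2}$ into $q^{k_a(k_a+1)/2}$. We have obtained exactly the summand of $\mathcal Z_n(\hat\Lambda,\hat x;\tilde d,\hat Q)$.

The chains not yet counted contribute zero to $\mathcal Z_n$. The box $(N_1+1,1)$ of $\lambda^0$ makes $\chi-\ell d_3v_1$ vanish, and the box $(N_2+1,1)$ of $\mu^n$ makes $\chi-d_2v_2$ vanish.

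### 6.3. Proof of Theorem 1.3

By (6.1) and Section 6.2, the series $\Psi$ and $\mathcal Z_n$ at $(\hat\Lambda,\hat x;\tilde d,\hat Q)$ differ by a factor independent of $\hat\Lambda$ and $\hat x$. Both have constant term $1$, so they are equal. Here their coefficients are compared as expansions in $\hat Q$, and rational functions with the same expansion coincide.

The parameters $\hat Q,\tilde d_1,\tilde d_4$ are independent. Hence $\mathcal Z_n=\Psi$ whenever $d_2=q^{-N_2}$ and $\ell d_3=q^{-N_1}$, for all $N_1,N_2\ge0$. The coefficients of both series are polynomials in $d_2$ and $d_3$, so the equality holds identically. Symmetry and uniqueness follow from Proposition 2.2. ∎

**Example 6.1.** The chains with $|K_0|+|K_n|=1$ have $\mathcal T=q+q/(tQ)$ or $\mathcal T=q+q\ell Q$. They give
$$\mathcal Z_n=1+\frac{q(1-d_1)(1-d_2)}{(1-q)(1-q/(tQ))}\sum_ax_a+\frac{(1-\ell d_3)(1-\ell d_4)}{(1-q)(1-q\ell Q)}\sum_a\frac\Lambda{x_a}+\cdots.$$
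The same coefficients follow directly from (1.1), since $\mathcal B$ acts by $q$ on $\sum_a x_a$ and by $\ell$ on $\sum_a x_a^{-1}$.
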